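\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tu}{\tilde u}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A singular PDE-ODE chemotaxis system with large critical data]{Global existence, uniqueness and asymptotics for a singular PDE-ODE chemotaxis system with large critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a planar chemotaxis model with logarithmic sensitivity and a consumed, non-diffusing signal, through its Cole--Hopf form $u_t=\Delta u+\nabla\cdot(u\bv)$, $\bv_t=\nabla u$. Peng, Wang and Zhu obtained global weak solutions when $(u_0-1,\bv_0)$ is small in $L^2$ and $\bv_0\in L^{p_0}$ with $p_0>4$. We remove both restrictions and identify the exact class of data. For curl-free $\bv_0$, a global weak solution with square integrable perturbation exists if and only if $u_0$ is a nonnegative measure and $(u_0-1,\bv_0)\in H^{-1}\times L^2$. This solution is unique, and it converges to $(1,\mathbf 0)$ in $L^2$. If $u_0-1\in L^2$ and $\bv_0\in L^{p_0}$ with $p_0>2$, the density converges uniformly; for $p_0=2$ it need not. Uniqueness comes from a pointwise estimate of the quadratic variation in time by a Riesz potential.
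\end{abstract}

\subjclass[2020]{35A01, 35A02, 35B40, 35Q92, 92C17}
\keywords{Chemotaxis, large data, critical space, uniqueness, asymptotic stability}
\maketitle

\section{Introduction}

The subject of this paper is the chemotaxis model
\begin{equation}\label{ks}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\xi u\nabla\ln c),\\
c_t=-\mu uc,
\end{cases}\qquad x\in\R^2,\ t>0,
\end{equation}
with $\xi,\mu>0$. It was used in \cite{LSN} for the onset of tumor angiogenesis: endothelial cells of density $u$ move towards a growth factor $c$, which they consume and which does not diffuse. The sensitivity is singular at $c=0$, and the second equation provides no smoothing. The Cole--Hopf substitution $\bv=-\mu^{-1}\nabla\ln c$ of \cite{LS} removes the singularity. We consider densities with a positive constant state at infinity. A rescaling makes this constant and $\xi\mu$ equal to $1$, and leads to
\begin{equation}\label{hp}
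\begin{cases}
u_t=\Delta u+\nabla\cdot(u\bv),\qquad \bv_t=\nabla u,\\
(u,\bv)|_{t=0}=(u_0,\bv_0),\qquad \nabla^\perp\cdot\bv_0=0,
\end{cases}
\end{equation}
with ground state $(1,\mathbf 0)$. Here $\nabla^\perp=(\partial_2,-\partial_1)$.

In one dimension an entropy identity yields global solutions of \eqref{hp} for large data \cite{GXZZ,LPZ}. In $\R^2$ and $\R^3$, local solutions and blowup criteria are given in \cite{LLZ,FZ}. The published global results known to us all need a smallness condition, in Sobolev norms \cite{LLZ,DL,WXY}, in critical Besov norms \cite{Hao}, or on the energy \cite{WWZ}. Well-posedness and ill-posedness in critical Besov spaces are studied in \cite{NY,LYZ}. Large-data weak or generalized solutions of related models were constructed in \cite{CPZ}, for weaker singularities, and in \cite{Win}, for a diffusing signal.

The closest work is that of Peng, Wang and Zhu \cite{PWZ} on discontinuous data. They assume $u_0\ge0$, $\norm{\bv_0}_{L^{p_0}}\le M$ for some $4<p_0<\infty$, and
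\[
\norm{u_0-1}_{L^2}^2+\norm{\bv_0}_{L^2}^2\le\varepsilon(M).
\]
They construct a global weak solution such that $u-1\to0$ in $L^{p_1}$ for $2<p_1\le\infty$ and $\bv\to\mathbf 0$ in $L^{p_2}$ for $2<p_2<p_0$. Uniqueness is not addressed. Their tools are the effective viscous flux $\bF=\nabla u+u\bv$, modelled on Hoff's work \cite{Hoff}, and the damped equation
\begin{equation}\label{damp}
\bv_t+u\bv=\bF .
\end{equation}
Chen and Peng \cite{CP} have recently found optimal decay rates for solutions of this kind in $\R^3$, again for small energy and $p_0>4$.

Our aim is to remove the smallness, to reach $p_0=2$, to find the largest possible class for $u_0$, and to prove uniqueness. The equations are invariant under $(u,\bv)\mapsto(\lambda^2u,\lambda\bv)(\lambda x,\lambda^2t)$, and so is the norm of $\dot H^{-1}\times L^2$. We work at exactly this regularity. Two points are decisive.

First, testing the equation for $u$ with the high-frequency part of $\ln c$ controls $\iint u|\bv|^2$. This is a nonlinear version of the cross term used for partially dissipative systems \cite{MN}. Together with the entropy it gives one function in $L^2+L^\infty$ that dominates $|\bv(t)|$ for all $t\ge\tau>0$. Thus $\bv$ cannot concentrate.

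Second, the equation for the difference of two solutions contains a top-order term with coefficient $u$, which may be unbounded. We treat this term as a damping and use $\int u\,dt$ as a new time at each point $x$. The quadratic variation in time is unaffected by this change, and it also passes through Duhamel's formula. Variation norms go back to Wiener and Young \cite{Young}, and their use at critical regularity is known from dispersive equations \cite{HHK}.

We write $Q_T=\R^2\times(0,T)$.

\begin{definition}[Weak solutions]\label{def}
Let $u_0,\bv_0$ be distributions. A pair $(u,\bv)$ with $u\ge0$ and $\nabla u\in L^1_{\rm loc}(\R^2\times(0,\infty))$ is a weak solution of \eqref{hp} if, for every $T>0$,
\[
u-1\in L^2(Q_T),\qquad \bv\in L^\infty(0,T;L^2),\qquad \iint_{Q_T}\frac{|\nabla u|^2}{u+1/t}\,dxdt<\infty,
\]
and, for every $\Psi\in C_0^\infty(\R^2\times[0,\infty))$,
\[
\langle u_0,\Psi(0)\rangle+\iint\big(u\Psi_t+u\Delta\Psi-u\bv\cdot\nabla\Psi\big)=0,\qquad
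\langle \bv_0,\Psi(0)\rangle+\iint\big(\bv\Psi_t-u\nabla\Psi\big)=\mathbf 0.
\]
\end{definition}

\begin{theorem}\label{main}
Let $\nabla^\perp\cdot\bv_0=0$. Problem \eqref{hp} has a weak solution if and only if
\begin{equation}\label{data}
u_0\ \text{is a nonnegative measure},\qquad u_0-1\in H^{-1}(\R^2),\qquad \bv_0\in L^2(\R^2).
\end{equation}
For such data, of any size, the following hold.

\smallskip
{\rm(i)} The weak solution is unique. For all $\tau>0$ and $2\le q<\infty$ it satisfies
\begin{gather*}
u-1\in C([0,\infty);H^{-1})\cap L^\infty(\tau,\infty;L^q),\qquad \bv\in C([0,\infty);L^2),\\
\norm{u(t)-1}_{L^q}+\norm{\bv(t)}_{L^2}\to0\quad\text{as }t\to\infty.
\end{gather*}

{\rm(ii)} If also $u_0-1\in L^2$ and $\bv_0\in L^{p_0}$ for some $2<p_0<\infty$, then
\begin{gather*}
u-1\in L^\infty(0,\infty;L^2)\cap C((0,\infty);C_0(\R^2)),\\
\nabla u\in L^2(0,\infty;L^2),\qquad \bv\in L^\infty(0,\infty;L^2\cap L^{p_0}),
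\end{gather*}
and $\norm{u(t)-1}_{L^{p_1}}+\norm{\bv(t)}_{L^{p_2}}\to0$ for all $2\le p_1\le\infty$ and $2\le p_2\le p_0$.

\smallskip
{\rm(iii)} Part {\rm(ii)} fails for $p_0=2$. There are data with $u_0=1$ and $\norm{\bv_0}_{L^2}$ arbitrarily small such that $\norm{u(t)-1}_{L^\infty}\ge1$ for every $t>0$.
\end{theorem}

\begin{remark}
Part (ii) contains \cite[Theorem 1.1]{PWZ}. The solutions of \cite{PWZ} satisfy Definition \ref{def}, so they are unique. The definition asks for no energy inequality and no strong continuity in time.
\end{remark}

\begin{remark}
Condition \eqref{data} allows vacuum and singular measures, such as an additional population of cells on a circle. It excludes Dirac masses. By the theorem, these would require a notion of solution wider than Definition \ref{def}, and we do not treat them.
\end{remark}

We now return to \eqref{ks}, with $\xi=\mu=1$. We call $(u,c)$ a weak solution if $c=c_0\exp(-\int_0^tu\,ds)$ and $(u,-\nabla\ln c)$ satisfies Definition \ref{def}.

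\begin{theorem}\label{orig}
Let $u_0\ge0$, $u_0-1\in H^{-1}$, $\ln c_0\in L^1_{\rm loc}$ and $\nabla\ln c_0\in L^2$. Then \eqref{ks} has a unique weak solution, and parts {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold with $\bv=-\nabla\ln c$. The quotient $u/c$ is continuous on $\R^2\times(0,\infty)$. If $c_0\in L^\infty$, then
\[
\lim_{t\to\infty}\frac1t\ln\norm{c(t)}_{L^\infty}=-1 .
\]
\end{theorem}

The corresponding bound in \cite{PWZ} is $\norm{c(t)}_{L^\infty}\le Ce^{-3t/4}$.

Section 2 contains the potential and variation estimates. Section 3 gives uniform bounds for a regularized system. Theorems \ref{main} and \ref{orig} are proved in Sections 4 and 5.

\section{Preliminaries}

{\bf Notations.}
\begin{itemize}
\item $\norm\cdot_p$ is the norm of $L^p(\R^2)$, $\norm\cdot=\norm\cdot_2$, and $\tu=u-1$.
\item $K_t$ is the kernel of $e^{t\Delta}$. We put $f^l=e^\Delta f$ and $f^h=f-f^l$.
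\item $H(s)=s\ln s-s+1$, so that $(\sqrt s-1)^2\le H(s)\le(s-1)^2$. We put $r=\sqrt u-1$ and $D(t)=4\norm{\nabla r}^2=\int|\nabla u|^2/u$.
\item For $0<T\le1$, let $k_T(x)=|x|^{-1}e^{-|x|^2/(16T)}$ and $\cR_Tf=k_T*f$, and let
\[
\langle g\rangle_T=\inf\{\norm{g_1}+\sqrt T\norm{g_2}_\infty:\ |g|\le g_1+g_2\}.
\]
By truncation, $\langle g\rangle_T\to0$ as $T\to0$ if $g\in L^2+L^\infty$, and $\langle g\rangle_T\le2T^{1/4}\norm g_4$.
\item The quadratic variation of a function on a time interval $I$ is the seminorm
\[
[f]_I=\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_i|f(t_i)-f(t_{i-1})|^2\Big)^{1/2}.
\]
For functions of $(x,t)$ it is taken at fixed $x$.
\end{itemize}

\begin{lemma}\label{riesz}
For $0<T\le1$,
\begin{gather}
\sqrt TK_T+\int_0^T\big(K_a+|\nabla K_a|+\sqrt a\,|\partial_aK_a|\big)da+\Big(\int_0^TK_a^2\,da\Big)^{1/2}\le Ck_T,\label{ker}\\
\norm{\cR_T(gf)}_q\le C_q\langle g\rangle_T\norm f_q\qquad(2<q<\infty),\label{R1}\\
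\norm{\cR_Tf}\le C\norm f_{4/3},\qquad \norm{\cR_Tf}_q\le C\sqrt q\,\norm f\qquad(2\le q<\infty).\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
The first integrand in \eqref{ker} is at most $Ca^{-3/2}e^{-|x|^2/(8a)}$, whose integral is at most $Ck_T$. The other two terms are explicit. For \eqref{R1}, the Hardy--Littlewood--Sobolev inequality gives $\norm{\cR_T(g_1f)}_q\le C_q\norm{g_1f}_{2q/(q+2)}$, and $\norm{k_T}_1=C\sqrt T$ handles $g_2$. Finally, \eqref{R2} is Young's inequality, since $\norm{k_1}_s\le C\sqrt q$ when $1/s=1/2+1/q$.
\end{proof}

\begin{lemma}\label{var}
{\rm(a)} If $f$ is absolutely continuous on $I$, then $[f]_I\le\int_I|f'|$ and $[f]_I^2\le4\int_I|f||f'|$.

{\rm(b)} Let $I=[0,b]$ and $0\le\lambda\in L^1(I)$. If $\beta,Z$ are absolutely continuous and $\beta'+\lambda\beta=Z'$, then
\[
\sup_I|\beta|+[\beta]_I+\Big(\int_I\lambda\beta^2\Big)^{1/2}\le4\big(|\beta(0)|+[Z]_I\big).
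\]
\end{lemma}

\begin{proof}
(a) The first bound is clear. For the second, apply $(y-z)^2\le2\big|y|y|-z|z|\big|$ and $(f|f|)'=2|f|f'$ to each component.

(b) We may assume $\inf\lambda>0$, by solving with $\lambda+\epsilon$ and letting $\epsilon\to0$. Taking $\int_0^t\lambda$ as the new time, we may then assume $\lambda=1$. Extend $Z$ to negative times by the constant $Z(0)-\beta(0)$. The extension has variation at most $M=|\beta(0)|+[Z]_I$, and
\[
\beta(t)=\int_0^\infty e^{-a}\big(Z(t)-Z(t-a)\big)\,da .
\]
Hence $|\beta|\le M$ and $[\beta]_I\le2M$. Moreover
\[
\int_I|Z(t)-Z(t-a)|^2dt=\int_0^a\sum_{k:\,s+ka\in I}|Z(s+ka)-Z(s+(k-1)a)|^2ds\le aM^2 .
\]
Minkowski's inequality gives $\norm\beta_{L^2(I)}\le M\int_0^\infty e^{-a}\sqrt a\,da\le M$.
\end{proof}

\begin{lemma}\label{heat}
Let $T\le1$, $h\in L^1(0,T;L^1+L^2)$, and $\Phi=\int_0^tf\,ds$ with $f\in L^1(Q_T)$. Then $Z=\int_0^te^{(t-s)\Delta}(h+\nabla\cdot\Phi)\,ds$ satisfies
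\[
[Z]_{[0,T]}\le C\,\cR_T\big(\norm h_{L^2(0,T)}+[\Phi]_{[0,T]}\big)\quad\text{a.e. in }\R^2 .
\]
The variation on the left is computed over rational times, which is no restriction when $Z(x,\cdot)$ is continuous.
\end{lemma}

\begin{proof}
Extend $h$ and $\Phi$ by zero to $t<0$. Then
\[
Z(x,t)=\int_{\R^2}\int_0^T\big(K_a(x-y)h(y,t-a)+\nabla K_a(x-y)\cdot\Phi(y,t-a)\big)\,da\,dy .
\]
We have $[\Phi(y,\cdot-a)]_{[0,T]}\le[\Phi(y,\cdot)]_{[0,T]}$. Put $h_a(t)=\int_{t-a}^th\,ds$. In $L^2(0,T)$ the norms of $h_a$ and $h_a'$ are at most $a$ and $2$ times that of $h$. So Lemma \ref{var}(a) gives $[h_a]_{[0,T]}\le\sqrt{8a}\,\norm h_{L^2(0,T)}$. For $x\ne y$, integration by parts gives
\[
\int_0^TK_a\,h(t-a)\,da=K_T\,h_T(t)-\int_0^T\partial_aK_a\,h_a(t)\,da .
\]
The claim follows from Minkowski's inequality and \eqref{ker}.
\end{proof}

A weak solution has $\tu_t\in L^2(0,T;H^{-3})$. Thus $\tu$ is continuous in $H^{-3}$ and obeys Duhamel's formula, and $\bv(t)=\bv_0+\nabla\int_0^t\tu\,ds$ is curl-free and weakly continuous in $L^2$. We always use these representatives. A weak solution restarted at a later time is again a weak solution.

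\begin{lemma}\label{Y}
For a weak solution, $Y(t)=\int_0^t|\tu|\,ds$ satisfies $\norm{Y(t)}_q\le C_qt^{1/q}$ for $t\le1$ and $2\le q<\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda=\int_0^t\tu\,ds$. Then $\norm\Lambda\le\norm Y\le C\sqrt t$ and $\norm{\nabla\Lambda}=\norm{\bv-\bv_0}\le C$. The Gagliardo--Nirenberg inequality gives $\norm\Lambda_q\le Ct^{1/q}$. Since $\tu\ge-1$, we have $Y\le|\Lambda|+2\min(1,Y)$, and $\norm{\min(1,Y)}_q\le\norm Y^{2/q}$.
\end{proof}

\section{A Priori Estimates for Approximate Solutions}

Assume \eqref{data}. For $0<\delta<1$ consider
\begin{equation}\label{app}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\bV),\qquad \bv_t=\nabla e^{\delta\Delta}\tu,\qquad \bV=e^{\delta\Delta}\bv,\\
\tu(0)=(1-\delta)e^{\delta\Delta}\tu_0,\qquad \bv(0)=\bv_0 .
\end{cases}
\end{equation}
Since $\norm\bV_{H^k}\le C_{k,\delta}\norm\bv$, the contraction principle gives a local solution $(\tu,\bv)$ in $H^3\times L^2$, with $\bv$ curl-free. As $u(0)\ge\delta$, the maximum principle keeps $u$ bounded away from zero locally in time. Multiplying the two equations by $\ln u$ and $\bv$ gives the entropy identity
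\begin{equation}\label{ent}
\mathcal E'(t)+D(t)=0,\qquad \mathcal E=\int H(u)+\frac12\norm\bv^2 .
\end{equation}
So $\norm\bv$ stays bounded. The first equation is then linear with smooth bounded coefficients, and the solution is global. All constants below are independent of $\delta$.

For $0<\ell\le1$ let
\[
m_\ell=1-e^{\ell\Delta},\qquad \varphi_\ell=-\int_0^\ell e^{s\Delta}\nabla\cdot\bV\,ds .
\]
Then $\nabla\varphi_\ell=m_\ell\bV$ and $\partial_t\varphi_\ell=m_\ell e^{2\delta\Delta}\tu$. Testing the first equation with $\varphi_\ell$ gives
\begin{equation}\label{cross}
\frac d{dt}\int\tu\varphi_\ell+\int\nabla u\cdot m_\ell\bV+\int u\bV\cdot m_\ell\bV\le\norm{m_\ell^{1/2}\tu}^2 .
\end{equation}
The entropy of $u_0$ may be infinite, so we begin with a short-time estimate that does not use it.

\begin{lemma}\label{short}
There are $T_0\in(0,1]$ and a bounded function $\omega$ with $\omega(0+)=0$, both independent of $\delta$, such that for $t\le T_0$
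\[
\norm{\tu(t)-e^{t\Delta}\tu(0)}_{H^{-1}}^2+\norm{\bv(t)-\bv_0}^2+\iint_{Q_t}\Big(\tu^2+u|\bV|^2+\frac{|\nabla u|^2}{u+1/s}\Big)dxds\le\omega(t).
\]
\end{lemma}

\begin{proof}
Here $C$ is absolute, while $C_\ell$ may depend on $\ell$ and the data. Put $n=\tu-e^{t\Delta}\tu(0)$ and
\begin{gather*}
X(t)=\sup_{[0,t]}\norm n_{H^{-1}}^2+\int_0^t\norm n^2,\qquad
S(t)=\sup_{[0,t]}\norm{m_\ell^{1/2}\bv}^2+\iint_{Q_t}u|\bV|^2,\\
U(t)=\int_0^t\norm\tu^2,\qquad U_0(t)=\int_0^t\norm{e^{s\Delta}\tu_0}^2ds,\\
\eta=\ell+\norm{|\nabla|^{-1}m_\ell^{1/2}\tu_0}^2+\norm{m_\ell^{1/2}\bv_0}^2 .
\end{gather*}
Then $U\le2X+2U_0$, and $U_0(0+)=0$ because $\tu_0\in H^{-1}$. The symbol of $|\nabla|^{-2}m_\ell$ at frequency $k$ is at most $\min(\ell,|k|^{-2})$. Hence $\eta\to0$ as $\ell\to0$, by dominated convergence.

{\bf Step 1.} Test $n_t-\Delta n=\nabla\cdot(u\bV)$ with $\theta=(1-\Delta)^{-1}n$:
\[
\frac12\frac d{dt}\norm n_{H^{-1}}^2+\norm n^2=\norm n_{H^{-1}}^2-\int u\bV\cdot\nabla\theta .
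\]
Since $\norm{\nabla\theta}_4^2\le C\norm n_{H^{-1}}\norm n$, we have $\iint_{Q_t}u|\nabla\theta|^2\le CX(t+U^{1/2})$. For small $t$, the Cauchy--Schwarz inequality therefore gives $X\le CS(t+U_0^{1/2}+X^{1/2})$. Consequently
\begin{equation}\label{XU}
X+U\le C(S^2+t+U_0).
\end{equation}

{\bf Step 2.} In \eqref{cross} we use
\begin{gather*}
\int\nabla u\cdot m_\ell\bV=\frac12\frac d{dt}\norm{m_\ell^{1/2}\bv}^2,\qquad
\bV\cdot m_\ell\bV\ge\frac12|\bV|^2-\frac12|e^{\ell\Delta}\bV|^2,\\
\Big|\int\tu\varphi_\ell\Big|\le\norm{|\nabla|^{-1}m_\ell^{1/2}\tu}\,\norm{m_\ell^{1/2}\bv}\le C(X+\eta)^{1/2}S^{1/2}.
\end{gather*}
As long as $S\le1$, $U$ is bounded by \eqref{XU}. The second equation then gives
\begin{equation}\label{low}
\norm{e^{\ell\Delta}(\bv-\bv_0)}\le C_\ell\sqrt t .
\end{equation}
It follows that $\norm\bv\le C_\ell$ and $\iint_{Q_t}u|e^{\ell\Delta}\bV|^2\le C_\ell\int_0^t(1+\norm\tu)\le C_\ell\sqrt t$. Integrating \eqref{cross} and using \eqref{XU}, we obtain
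\[
S\le C_0(\eta+S^2+U_0)+C_\ell\sqrt t
\]
with an absolute $C_0\ge1$. Take any $\ell$ with $16C_0^2\eta\le1$, and then $t_\ell$ so small that $C_0U_0(t_\ell)+C_\ell\sqrt{t_\ell}\le C_0\eta$. On $[0,t_\ell]$, the bound $S\le4C_0\eta$ implies $S\le3C_0\eta$. Since $S(0)\le\eta$, continuity gives $S\le3C_0\eta$ there. By \eqref{XU} and \eqref{low}, after decreasing $t_\ell$,
\[
X+U+S+\norm{\bv-\bv_0}^2\le C\eta\quad\text{on }[0,t_\ell].
\]
As $\eta$ can be taken arbitrarily small, this treats all terms but the last.

{\bf Step 3.} For $t\le1$ put $z=(1+tu)/(1+t)\ge\frac12$ and $G(u,t)=(1+1/t)H(z)$. Then
\[
0\le G\le t\tu^2,\qquad G_{uu}=\frac1{u+1/t},\qquad G_t=\frac{z-1-\ln z}{t^2}\le\frac{(z-1)^2}{t^2}\le\tu^2 .
\]
Therefore
\[
\frac d{dt}\int G+\frac12\int\frac{|\nabla u|^2}{u+1/t}\le\norm\tu^2+\frac12\int u|\bV|^2 .
\]
For fixed $\delta$, $\int G\to0$ as $t\to0$. Integration in time finishes the proof.
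\end{proof}

\begin{lemma}\label{long}
For every $\tau>0$,
\begin{equation}\label{glob}
\sup_{t\ge\tau}\big(\norm r^2+\norm\bv^2\big)+\int_\tau^\infty\big(D+\norm{\sqrt u\,\bV^h}^2+\norm{\nabla\bV^l}^2\big)dt\le C_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $\tau$. By Lemma \ref{short} there is $t_1<\tau$ with $\norm{\tu(t_1)}+\norm{\bv(t_1)}\le C$. By \eqref{ent}, $\sup_{t\ge t_1}\mathcal E+\int_{t_1}^\infty D\le C$. We have
\begin{equation}\label{ur}
\tu=2r+r^2=2r\sqrt u-r^2 .
\end{equation}
For $t\ge t_1$, the Gagliardo--Nirenberg inequality and \eqref{ur} give
\begin{equation}\label{GN}
\begin{gathered}
\norm r_4^4+\norm r_6^3+\norm{m_1^{1/2}\tu}^2+\norm{\nabla\tu^l}^2\le CD,\qquad \norm\tu^2\le C(1+D),\\
\norm{\bV^l}_4^4+\norm{\bV^l}_6^3\le C\norm{\nabla\bV^l}^2 .
\end{gathered}
\end{equation}
Take $\ell=1$ in \eqref{cross}, so that $m_1\bV=\bV^h$. Since $1-e^{-s}\ge se^{-s}$, Plancherel's theorem gives $\int\bV^l\cdot\bV^h\ge\norm{\nabla\bV^l}^2$. Hence
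\begin{align*}
\frac d{dt}\int\tu\varphi_1+\norm{\sqrt u\,\bV^h}^2+\norm{\nabla\bV^l}^2
&\le CD-\int\nabla u\cdot\bV^h-\int\tu\,\bV^l\cdot\bV^h\\
&\le CD+\big(D^{1/2}+2\norm r_4\norm{\bV^l}_4\big)\norm{\sqrt u\,\bV^h}+C\norm r_6^2\norm{\bV^l}_6\\
&\le CD+\tfrac12\norm{\sqrt u\,\bV^h}^2+\tfrac12\norm{\nabla\bV^l}^2 ,
\end{align*}
by \eqref{ur}, \eqref{GN} and Young's inequality. Now $|\int\tu\varphi_1|\le\norm\tu\norm\bv$. This is bounded at $t_1$ and, by \eqref{GN}, along a sequence of times tending to infinity. Integrating between these times proves \eqref{glob}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove in turn existence, decay, uniqueness and regularity.

\begin{proposition}\label{exist}
Condition \eqref{data} is necessary for a weak solution to exist. Under \eqref{data} there is a weak solution such that $\sqrt u\,\bv\in L^2(Q_T)$ for all $T$, $(\tu,\bv)(t)\to(\tu_0,\bv_0)$ in $H^{-1}\times L^2$ as $t\to0$, and \eqref{glob}, \eqref{GN} hold with $\bV=\bv$. If $\tu_0\in L^2$, then also
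\begin{equation}\label{fin}
\sup_{t>0}\norm r^2+\int_0^\infty D\,dt<\infty .
\end{equation}
\end{proposition}

\begin{proof}
For any weak solution, weak continuity gives $u_0\ge0$ and $\bv_0\in L^2$. Applying $e^{t\Delta}$ to Duhamel's formula, we find
\[
e^{2t\Delta}\tu_0=e^{t\Delta}\tu(t)-\int_0^te^{(2t-s)\Delta}\nabla\cdot(\tu\bv+\bv)\,ds .
\]
So $\norm{e^{2t\Delta}\tu_0}\le\norm{\tu(t)}+Ct^{-1}\int_0^t\norm\tu\,ds+C$ for $t\le1$. By Hardy's inequality this is in $L^2(0,1)$, and by Plancherel's theorem $\tu_0\in H^{-1}$.

Conversely, let $(u^\delta,\bv^\delta)$ solve \eqref{app}. By Lemmas \ref{short} and \ref{long}, $\bv^\delta$ is bounded in $L^\infty(0,\infty;L^2)$, and $\tu^\delta$ and $\sqrt{u^\delta}\bV^\delta$ are bounded in $L^2(Q_T)$. Also $u^\delta_t$ is bounded in $L^2(0,T;H^{-3})$, and $\nabla u^\delta$ in $L^{4/3}_{\rm loc}(\R^2\times(0,\infty))$. By the Aubin--Lions lemma, along a subsequence $u^\delta\to u$ a.e., and so $\sqrt{u^\delta}\to\sqrt u$ in $L^2_{\rm loc}(\R^2\times[0,\infty))$. We may assume that $\bv^\delta$ and $\bV^\delta$ converge weakly-$*$ to $\bv$. Then $\sqrt{u^\delta}\bV^\delta\rightharpoonup\sqrt u\,\bv$ in $L^2(Q_T)$, and hence $u^\delta\bV^\delta\to u\bv$ in distributions.

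Thus the limit solves \eqref{hp}. By equicontinuity in $H^{-3}$, weak convergence holds at every time. The bounds of Section 3 pass to the limit by lower semicontinuity. If $\tu_0\in L^2$, then $\mathcal E(0)\le\norm{\tu_0}^2+\norm{\bv_0}^2$, which gives \eqref{fin}.
\end{proof}

From now on $(u,\bv)$ is this solution. We write $f\in\cO_q$ if the function
\[
t\mapsto\Big\|\operatorname*{ess\,sup}_{t<s<t+1}|f(\cdot,s)|\Big\|_q
\]
is bounded on $[\tau,\infty)$ for each $\tau>0$ and tends to $0$ as $t\to\infty$.

\begin{lemma}\label{major}
For each $\tau>0$, $\Gamma_\tau=\sup_{t\ge\tau}|\bv(\cdot,t)|$ belongs to $L^2+L^\infty$. Moreover $\bv\in C([0,\infty);L^2)\cap\cO_2$, and $\int_t^{t+1}\norm\tu^2ds\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For a.e. $x$ we have $\partial_t|\bv^h|^2=2\bv^h\cdot(\nabla u-\nabla\tu^l)$. Note that $1\le2\sqrt u+4r^2$, and that $\norm{\nabla\tu^l}_\infty\le C$ for $t\ge\tau$ by \eqref{ur}. Hence
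\[
\frac12\int\big|\partial_t|\bv^h|^2\big|\le\big(D^{1/2}+2\norm{\nabla\tu^l}\big)\norm{\sqrt u\,\bv^h}+C\norm r_4^2\norm{\bv^h}\norm{\nabla\tu^l}_\infty .
\]
By \eqref{ur} we also have $\norm{\nabla\tu^l}_\infty\le C(\norm{\nabla r}+\norm r_4^2)\le CD^{1/2}$. So the right side is at most $C(D+\norm{\sqrt u\,\bv^h}^2)$, which is integrable on $(\tau,\infty)$.

It follows that $\sup_{t\ge\tau}|\bv^h|\in L^2$, and that $|\bv^h(x,t)|$ has a limit as $t\to\infty$ for a.e. $x$. Since $r\in L^4(\R^2\times(\tau,\infty))$, we have $u(x,j+s)\to1$ for a.e. $(x,s)\in Q_1$ as the integer $j\to\infty$. Since $\int_j^{j+1}\norm{\sqrt u\,\bv^h}^2\to0$, Fatou's lemma shows that the limit is zero.

By dominated convergence, $\bv^h\in C((0,\infty);L^2)\cap\cO_2$. The field $\bv^l$ is bounded, and it is continuous in $L^2$ because $\bv^l_t=\nabla\tu^l$. With Proposition \ref{exist}, this proves the claims about $\Gamma_\tau$ and continuity.

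{\bf Step 2.} The pair $P=(\tu^l,\bv^l)$ solves
\[
\tu^l_t-\Delta\tu^l-\nabla\cdot\bv^l=\nabla\cdot f,\qquad \bv^l_t=\nabla\tu^l,\qquad f=e^\Delta(\tu\bv).
\]
By \eqref{ur}, $\tu\bv=2r\bv^l+r^2(\bv^l-\bv^h)+2r\sqrt u\,\bv^h$. Using $e^\Delta:L^1\to L^2$ for the last two terms, we get
\[
\norm f\le C\big(\norm r_4\norm{\bv^l}_4+\norm r_4^2+\norm{\sqrt u\,\bv^h}\big)\in L^2(\tau,\infty).
\]
Let $\mathcal S(t)$ be the $L^2$ contraction semigroup of this system with $f=0$, acting on pairs with curl-free second component. At frequency $k\ne0$ its exponents solve $\lambda^2+|k|^2\lambda+|k|^2=0$ and have negative real parts. Hence $\mathcal S(t)\to0$ strongly. The energy estimate gives
\[
\norm{P(t)-\mathcal S(t-s)P(s)}^2\le\int_s^\infty\norm f^2 .
\]
Letting $t\to\infty$ and then $s\to\infty$ shows that $\norm{P(t)}\to0$. The remaining claims follow from $\norm\tu\le\norm{\tu^l}+CD^{1/2}$ and $\sup_{[t,t+1]}|\bv^l|\le|\bv^l(t)|+\int_t^{t+1}|\nabla\tu^l|$.
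\end{proof}

The next estimate yields both uniqueness and the propagation of $\bv_0\in L^{p_0}$.

\begin{proposition}\label{comp}
Let $(u_1,\bv_1)$ and $(u_2,\bv_2)$ be weak solutions with $\bv_1(0)-\bv_2(0)=\nabla\psi_0$, where $\psi_0\in H^1$. Put
\[
\psi=\psi_0+\int_0^t(u_1-u_2)\,ds,\qquad Z=\int_0^t(\psi_t+u_2\psi)\,ds,\qquad M(t)=|\psi_0|+[Z]_{[0,t]},
\]
and assume $\psi\nabla u_2\in L^1(Q_1)$. For an interval $I$ define $g_I(x)\ge0$ by
\[
g_I^2=\int_I\Big(\big(u_1+|I|^{-1}\big)|\bv_1|^2+u_2^2+\sum_{i=1}^2\frac{|\nabla u_i|^2}{u_i+|I|^{-1}}\Big)ds .
\]
If $t\le1$ and $(0,t]$ is covered by nonoverlapping intervals $I_j=[a_j,b_j]\subset[0,t]$, then a.e. in $\R^2$
\begin{equation}\label{key}
M(t)\le|\psi_0|+\int_0^t\big|e^{s\Delta}(u_1(0)-u_2(0))\big|\,ds+C\sum_j\cR_t\big(g_{I_j}M(b_j)\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla\psi=\bv_1-\bv_2$, so $\psi\in L^\infty(0,1;H^1)$. For a.e. time $u_2\in W^{1,4/3}_{\rm loc}$, and
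\[
u_1\bv_1-u_2\bv_2=\psi_t\bv_1+u_2\nabla\psi=\nabla(u_2\psi)+f,\qquad f=\psi_t\bv_1-\psi\nabla u_2\in L^1(Q_1).
\]
Thus $\psi_{tt}=\Delta Z_t+\nabla\cdot f$. Integrating in time, with $\Phi=\int_0^tf\,ds$, we get
\begin{equation}\label{Zeq}
Z_t-\Delta Z=u_2\psi+\nabla\cdot\Phi+u_1(0)-u_2(0),\qquad Z(0)=0 .
\end{equation}

Fix $I=[a,b]$ and a point $x$, outside a null set, with $g_I(x)<\infty$. Define $\beta$ by $\beta_t+u_1\beta=\psi_t$, $\beta(0)=0$. Apply Lemma \ref{var}(b) on $[0,b]$, first to $\psi_t+u_2\psi=Z_t$ and then to $\beta$. This gives
\[
\sup_I(|\psi|+|\beta|)+[\beta]_I+\Big(\int_I(u_2+|I|^{-1})\psi^2+(u_1+|I|^{-1})\beta^2\Big)^{1/2}\le CM(b).
\]
Since $\partial_t\bv_1=\nabla u_1$,
\[
f=(\beta\bv_1)_t-\beta\nabla u_1+u_1\beta\bv_1-\psi\nabla u_2 .
\]
By the Cauchy--Schwarz inequality, each of the last three terms has $L^1(I)$ norm at most $Cg_IM(b)$. For the first term, Lemma \ref{var}(a) gives $[\bv_1]_I\le2g_I$. As $\inf_I|\bv_1|\le g_I$, we have $\sup_I|\bv_1|\le3g_I$, and therefore $[\beta\bv_1]_I\le Cg_IM(b)$. Altogether,
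\[
\norm{u_2\psi}_{L^2(I)}+[\Phi]_I\le Cg_IM(b).
\]
Sum this over the intervals $I_j$, and apply Lemma \ref{heat} to Duhamel's formula for \eqref{Zeq}. The term coming from the data is estimated by Lemma \ref{var}(a).
\end{proof}

To absorb the last term of \eqref{key} we need a rough bound on $M$. With $Y_i=\int_0^t|\tu_i|\,ds$, the inequality $[Z]_{[0,t]}\le\int_0^t|Z_t|$ gives
\begin{equation}\label{rough}
M(t)\le(|\psi_0|+Y_1+Y_2)(2+Y_2),\qquad t\le1 .
\end{equation}

\begin{proposition}\label{uniq}
The weak solution is unique.
\end{proposition}

\begin{proof}
Let $(u_1,\bv_1)=(u,\bv)$, let $(u_2,\bv_2)$ be any weak solution with the same data, and take $\psi_0=0$. Then $\norm{\psi(t)}^2\le Ct$ and $\norm{\psi(t)}_4\le C$, so $\iint_{Q_1}(u_2+1/t)\psi^2<\infty$. Hence $\psi\nabla u_2\in L^1(Q_1)$. By \eqref{rough} and Lemma \ref{Y} with $q=4,8$,
\[
N(T)=\sup_{0<t\le T}t^{-1/4}\norm{M(t)}_4<\infty\qquad(T\le1).
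\]
For $t\le T$ take $I_j=[2^{-j-1}t,2^{-j}t]$, $j\ge0$. Then $|I_j|^{-1}\ge1/s$ for $s\in I_j$. Therefore $g_{I_j}\le2(1+|\bv_0|)+\gamma_j$, where
\[
\norm{\gamma_j}^2\le2\sup_{s\le T}\norm{\bv_1(s)-\bv_0}^2+\iint_{Q_T}\Big(u_1|\bv_1|^2+2\tu_2^2+\sum_i\frac{|\nabla u_i|^2}{u_i+1/s}\Big).
\]
Thus $\langle g_{I_j}\rangle_T\le\epsilon(T)$ uniformly in $j$ and $t$, with $\epsilon(0+)=0$. By \eqref{key} and \eqref{R1},
\[
N(T)\le C\epsilon(T)\sum_{j\ge0}2^{-j/4}N(T).
\]
So $N(T)=0$ for small $T$, and the two solutions agree on $[0,T]$.

The set of times at which they agree is closed, by weak continuity. The argument can be restarted at any such time, because $\bv_1\in C([0,\infty);L^2)$ and $\sqrt{u_1}\,\bv_1\in L^2(Q_T)$ for all $T$. Hence they agree for all time.
\end{proof}

For regularity we use a localized form of the unknown $u/c$, a classical device for non-diffusing signals (see \cite{FT}). Put
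\[
\varphi=-\int_0^1e^{s\Delta}\nabla\cdot\bv\,ds,\qquad w=ue^\varphi .
\]
Then $\varphi\in C([0,\infty);H^1)$, $\nabla\varphi=\bv^h$ and $\varphi_t=\tu-\tu^l$.

\begin{lemma}\label{reg}
We have $\tu\in\cO_q$ for $2\le q<\infty$ and $\bF\in\cO_q$ for $2<q<\infty$. Moreover $w-1\in C((0,\infty);C_0(\R^2))$, and $\norm{w(t)-1}_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and $2<q<\infty$. We work on $I=(t_0,t_0+T)$, where $t_0\ge\tau$, and $T\le\min(1,\tau)$ is small and independent of $t_0$. Write $f^*=\operatorname{ess\,sup}_I|f|$. Let $\zeta(t)$ be a cutoff, of fixed shape, that vanishes near $t_0$ and equals $1$ on the second half of $I$. A bounded number of such halves cover $(t,t+1)$ whenever $t\ge2\tau$.

{\bf Step 1.} Let $\mathcal Af=\int_{t_0}^te^{(t-s)\Delta}\nabla\cdot(f\bv)\,ds$. By \eqref{ker}, at a.e. $x$,
\[
\norm{\mathcal Af}_{L^p(I)}\le C\cR_T\big(\bv^*\norm f_{L^p(I)}\big),\qquad p=1,\infty .
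\]
Since $\bv^*\le\Gamma_\tau$, \eqref{R1} allows us to choose $T$ so that $\mathcal A$ has norm at most $\frac12$ on both $L^q_xL^1_t$ and $L^q_xL^\infty_t$. We have $\zeta\tu=\mathcal A(\zeta\tu)+B$, where
\[
B=\int_{t_0}^te^{(t-s)\Delta}\big(\zeta'\tu+\zeta\nabla\cdot\bv\big)ds,\qquad B^*\le C\cR_T\big(\norm\tu_{L^2(I)}+\bv^*\big).
\]
By Lemma \ref{Y}, $\zeta\tu\in L^q_xL^1_t$. So $\zeta\tu=\sum_{j\ge0}\mathcal A^jB$, and this series also converges in $L^q_xL^\infty_t$. Therefore
\[
\norm{(\zeta\tu)^*}_q\le C\big(\norm\tu_{L^2(\R^2\times I)}+\norm{\bv^*}\big).
\]
Lemma \ref{major} now gives $\tu\in\cO_q$. By \eqref{R2}, $\norm{(\mathcal A(\zeta\tu))^*}\le C\norm{\bv^*}\norm{\tu^*}_4$, so $\tu\in\cO_2$ as well.

It follows that $\tu^l,\bv^l,\nabla\bv^l\in\cO_p$ for $2\le p\le\infty$. Since $\varphi^*\le C\cR_1\bv^*$, \eqref{R2} gives, as in Trudinger's inequality,
\[
\norm{e^{\varphi^*}-1}_p\le\sum_{j\ge1}\frac{(C\sqrt{jp}\,\norm{\bv^*})^j}{j!}.
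\]
Hence $e^{\pm\varphi}-1$ and $w-1$ belong to $\cO_p$ for all $2\le p<\infty$.

{\bf Step 2.} Put $\mathbf b=\bv^l-\bv^h$ and $a=\nabla\cdot\bv^l-\bv^h\cdot\bv^l+\tu-\tu^l$. Both belong to $\cO_2$. For $\hat u=e^{-\varphi}\hat w$, the product rule gives
\begin{equation}\label{conj}
\begin{gathered}
\nabla\hat u+\hat u\bv=e^{-\varphi}(\nabla\hat w+\hat w\bv^l),\\
\hat u_t-\Delta\hat u-\nabla\cdot(\hat u\bv)=e^{-\varphi}\big(\hat w_t-\Delta\hat w-\mathbf b\cdot\nabla\hat w-a\hat w\big).
\end{gathered}
\end{equation}
We do not yet know that $w$ is regular enough for this computation. So we first solve
\[
W_t-\Delta W=\mathbf b\cdot\nabla W+aW+\zeta a+\zeta'(w-1),\qquad W(t_0)=0 .
\]
We have $a^*+\mathbf b^*\le C(1+\Gamma_\tau)+\tu^*$, with $\tu^*$ bounded in $L^4$. Thus $\langle a^*+\mathbf b^*\rangle_T\to0$ as $T\to0$, uniformly in $t_0$. By Lemma \ref{riesz}, for small $T$ the Duhamel iteration converges to a solution that vanishes near $t_0$ and satisfies
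\begin{equation}\label{W}
\norm{W^*+(\nabla W)^*}_q\le C\big(\norm{a^*}+\norm{(w-1)^*}\big).
\end{equation}
The right side of the equation for $W$ lies in $L^\infty(I;L^\rho+L^2)$, where $\rho=2q/(q+2)>1$. So $W\in C(\bar I;C_0(\R^2))$, and $W_t,\nabla^2W\in L^\rho_{\rm loc}$ by parabolic regularity. Also, $e^{-\varphi}$ lies in $L^p_{\rm loc}$ for all $p<\infty$, and its first derivatives in $(x,t)$ lie in $L^p_{\rm loc}$ for all $p<2$. Hence \eqref{conj} is valid for $\hat w=\zeta+W$, and the right side of its second line equals $\zeta'u$.

Consequently
\[
d=\hat u-\zeta u=\zeta(e^{-\varphi}-1)+e^{-\varphi}W-\zeta\tu
\]
belongs to $L^q_xL^\infty_t$ and satisfies $d=\mathcal Ad$. So $d=0$, that is, $W=\zeta(w-1)$. By \eqref{W}, $\nabla w\in\cO_q$. The claims follow from Sobolev embedding and $\bF=e^{-\varphi}(\nabla w+w\bv^l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence and part (i) follow from Propositions \ref{exist} and \ref{uniq} and Lemmas \ref{major} and \ref{reg}. For $t>0$, continuity of $\tu$ in $H^{-1}$ comes from interpolation between $H^{-3}$ and $L^2$.

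{\it Part} (ii). Write $p=p_0$. For $z\in\R^2$ apply Proposition \ref{comp} with
\[
(u_1,\bv_1)=(u,\bv)(\cdot+z),\qquad (u_2,\bv_2)=(u,\bv),\qquad \psi_0=\int_0^1z\cdot\bv_0(\cdot+sz)\,ds,
\]
and the single interval $I=[0,T]$. Since $\bv_0$ is curl-free, $\nabla\psi_0=\bv_0(\cdot+z)-\bv_0$. By \eqref{fin}, $\psi\nabla u\in L^1(Q_1)$. The estimate of $g_I$ in Proposition \ref{uniq}, with \eqref{fin} for the gradient terms, shows that $\langle g_I\rangle_T\to0$ as $T\to0$, uniformly in $z$. By \eqref{rough}, $M(T)\in L^p$. So for small $T$ the last term of \eqref{key} can be absorbed in $L^p$, and
\[
\sup_{t\le T}\norm{\psi(t)}_p\le C\norm{M(T)}_p\le C|z|\Big(\norm{\bv_0}_p+\norm{\tu_0}\int_0^Ts^{-1+1/p}\,ds\Big).
\]
For $z=\epsilon\mathbf e$ and $\epsilon\to0$, we have $\psi(t)/\epsilon\to\mathbf e\cdot\bv(t)$ in distributions. Hence $\bv\in L^\infty(0,T;L^p)$. For $t\ge T$, \eqref{damp} gives $|\bv(t)|\le|\bv(T)|+\int_T^t|\bF|$. Thus $\norm{\bv(t)}_p$ is locally bounded on $[0,\infty)$.

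It follows that $\varphi$ is locally bounded in $W^{1,p}$, and so $\varphi\in C([0,\infty);C_0(\R^2))$. Therefore $\tu=we^{-\varphi}-1\in C((0,\infty);C_0(\R^2))$. We have
\begin{equation}\label{ode}
(e^\varphi)_t+(1+\tu^l)e^\varphi=w,
\end{equation}
where $\tu^l\to0$ and $w\to1$ uniformly as $t\to\infty$. Since $e^\varphi$ is bounded at each time, $e^\varphi\to1$ uniformly, and so $u\to1$ uniformly. In particular $u\ge\frac12$ after some time $t_1$. Then \eqref{damp} and Lemma \ref{reg} give
\[
\norm{\bv(t)}_p\le e^{-(t-t_1)/2}\norm{\bv(t_1)}_p+\int_{t_1}^te^{-(t-s)/2}\norm{\bF(s)}_p\,ds\to0 .
\]
Also $\int_1^\infty\norm{\nabla u}^2\le\sup_{t\ge1}\norm u_\infty\int_1^\infty D<\infty$.

It remains to bound $\tu$ in $L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$. Let $1/q=1/2-1/p$. By \eqref{ur} and \eqref{fin}, $\norm\tu_q\in L^1(0,1)$. Since $\norm{u\bv}\le C(1+\norm\tu_q)$, Duhamel's formula gives
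\[
\norm{\tu(t)}_q\le Ct^{-1/p}+C\int_0^t(t-s)^{-1/2-1/p}\big(1+\norm{\tu(s)}_q\big)\,ds .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} yields $\norm{\tu(t)}_q\le Ct^{-1/p}$ for $t\le1$. So $u\bv\in L^2(Q_1)$, and the energy estimate for the heat equation gives the required bound. The remaining limits follow by interpolation.

{\it Part} (iii). Let $\phi_0=\ln\ln(1/|x|)$ for $|x|<1/e$ and $\phi_0=0$ elsewhere, so that $\phi_0\in H^1$. Take $u_0=1$ and $\bv_0=\epsilon\nabla\phi_0$ with $\epsilon>0$. Then $\varphi(0)=\epsilon\phi_0^h$. Since $\tu\ge-1$,
\[
\varphi(x,t)\ge\epsilon\phi_0^h(x)-t-\int_0^t\norm{\tu^l}_\infty\,ds\to\infty\quad\text{as }x\to0 .
\]
For every $t>0$ the function $w(t)$ is bounded, so $u=we^{-\varphi}\to0$ as $x\to0$. Hence $\norm{u(t)-1}_\infty\ge1$.
\end{proof}

\section{Proof of Theorem \ref{orig}}

Apply Theorem \ref{main} with $\bv_0=-\nabla\ln c_0$, and put $c=c_0\exp(-\int_0^tu\,ds)$. Then $-\nabla\ln c=\bv$. This gives existence, uniqueness, and parts (i) and (ii).

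By Poincar\'e's inequality, the averages of $|\ln c_0|$ over unit discs grow at most linearly. So $e^\Delta\ln c_0$ is well defined and smooth. The function $\phi=-\ln c_0+\int_0^t\tu\,ds$ has gradient $\bv$, and hence $\varphi=\phi-e^\Delta\phi$. Therefore
\[
c=e^{-\varphi}\exp\Big(-t+e^\Delta\ln c_0-\int_0^t\tu^l\,ds\Big).
\]
Since $w=ue^\varphi$ is continuous for $t>0$, so is $u/c$.

Now let $c_0\in L^\infty$. Equation \eqref{ode} holds for all data \eqref{data}. As $e^\varphi\ge0$, and $\tu^l\to0$ and $w\to1$ uniformly, it shows that $e^\varphi\ge\frac12$ a.e. for all large $t$. Also $\int_0^t\norm{\tu^l}_\infty\,ds=o(t)$. Hence
\[
\norm{c(t)}_\infty\le2\norm{c_0}_\infty\,e^{-t+o(t)} .
\]
On the other hand, $\ln\norm{c(t)}_\infty$ is at least the mean of $\ln c=\ln c_0-t-\int_0^t\tu\,ds$ over the unit disc. This mean is $-t+o(t)$, because $\norm{\tu(t)}\to0$. The theorem follows. \qed

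\end{document}
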